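\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kb}{\overline K}
\newcommand{\dd}{\mathcal D}
\newcommand{\oo}{\mathcal O}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Key polynomials and the orbits of ultrametric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{key polynomials, ultrametric balls, decomposition group, Ax--Sen--Tate theorem, semitame fields}
\subjclass[2020]{Primary 13A18; Secondary 12J10, 11S15}

\begin{document}

\begin{abstract}
Nart, Novacoski and Peruginelli identified the tangent directions of a valuation on $K(x)$ with orbits of open balls of $\kb$ under the decomposition group. We show that in mixed characteristic the orbits also control the degrees of the key polynomials, and we find the exact loss. If a ball has $N$ conjugates and its radius is lowered by $v(p)/(p^m(p-1))$, then the least degree over the henselization of an element of the new ball divides $p^mN$. This holds over every valued field of mixed characteristic, in any rank. The constants are optimal for every henselian field that is not semitame; for semitame fields they can be replaced by any positive rational multiple of $v(p)$. The case $m=0$, $N=1$ gives the Ax--Sen--Tate theorem with the optimal constant $1/(p-1)$, which was known for discretely valued fields with perfect residue field.
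\end{abstract}

\maketitle

\section{Introduction}

Let $(K,v)$ be a valued field of arbitrary rank. Choose a prolongation of $v$ to an algebraic closure $\kb$, and let $\Gamma$ be its value group. For $a\in\kb$ and $\delta$ in an ordered abelian group containing $\Gamma$, put
\[
B(a,\delta)=\{c\in\kb\mid v(c-a)\ge\delta\},\qquad
B^\circ(a,\delta)=\{c\in\kb\mid v(c-a)>\delta\}.
\]
The decomposition group $\dd=\{\sigma\in\operatorname{Aut}(\kb/K)\mid v\circ\sigma=v\}$ permutes these balls. It is the group of automorphisms of $\kb$ over the henselization $K^h$. To a ball $B$ we attach two integers:
\[
\deg_KB=\min\{[K(c):K]\mid c\in B\},\qquad N(B)=\#\{\sigma B\mid\sigma\in\dd\}.
\]
Our aim is to find out how closely the second integer determines the first.

The question comes from the key polynomials of Mac Lane \cite{ML} and Vaqui\'e \cite{Vaq}. Let $\mu$ be the valuation on $K[x]$ attached to $B(a,\delta)$. The main theorem of Nart, Novacoski and Peruginelli \cite{NNP} says that the key polynomials for $\mu$ are the minimal polynomials of the elements of least degree in the open balls $C=B^\circ(c,\delta)$, $c\in B(a,\delta)$. They also show that the tangent directions of $\mu$ correspond to the $\dd$-orbits of these open balls. Their description does not say what the least degree is, or how to find an element that attains it.

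For Henselian $K$ one would like to have $\deg_KC=N(C)$. This fails in the presence of wild ramification: Khanduja \cite{Kh} proved that every $\dd$-stable closed ball meets $K$ if and only if $K$ is tame. In characteristic $0$ and residue characteristic $p$, Ax \cite{Ax} showed that a stable closed ball meets $K$ once its radius is lowered by $p\,v(p)/(p-1)^2$. He asked for the best constant and observed that it is at least $v(p)/(p-1)$. Le Borgne \cite{LB} proved that the lower bound is the answer for complete discretely valued fields with perfect residue field. For these fields he also obtained approximations in $K(\varpi^{1/p^m})$, $\varpi$ a uniformizer, with loss
\[
\omega_m:=\frac{v(p)}{p^m(p-1)}.
\]
His proof uses the higher ramification theory of this tower. For general fields we know of no constant smaller than that of Ax, which is still the one in use (see for instance \cite[Lemma 4.24]{QY}).

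Our main result (Theorem \ref{main}) is a quantitative form of the theorem of \cite{NNP}, valid for every valued field of mixed characteristic. For Henselian $K$ it states that a key polynomial $\phi$ in the direction $C=B^\circ(c,\delta)$ satisfies
\begin{equation}\label{intro}
N\bigl(B^\circ(c,\delta)\bigr)\ \Big|\ \deg\phi\ \Big|\ p^m\,N\bigl(B^\circ(c,\delta+\omega_m)\bigr)
\qquad\text{for all }m\ge0 .
\end{equation}
Here $c$ may be any point of $C$. When the orbit size does not change between the radii $\delta$ and $\delta+\omega_0$, this gives the degree exactly, and we write down a key polynomial by a closed formula (Corollary \ref{explicit}). Abstract and limit key polynomials obey the same bounds (Section \ref{secAL}).

The main tool is Theorem \ref{tower}. If all roots of some polynomial over $K$ lie in $B(a,\delta)$, then all roots of some polynomial over $K$ of degree $p^m$ lie in $B(a,\delta-\omega_m)$. The case $m=0$ answers the question of Ax for all valued fields of mixed characteristic. The proof uses no ramification theory. It takes the mean of the roots $a_i$ with the formal weights $e^{a_it}$.

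We then show that \eqref{intro} is optimal field by field (Theorem \ref{optimal}). Over a Henselian field that is not semitame, no $\omega_m$ can be replaced by a smaller rational multiple of $v(p)$. Over a semitame field every positive rational multiple works. It follows that, for Henselian fields of rank one and positive residue characteristic, $\deg_KC=N(C)$ holds for all open balls precisely when $K$ is deeply ramified (Corollary \ref{rankone}). In equal characteristic $p$ there is no bound like \eqref{intro} in general (Remark \ref{charp}).

Several ingredients are not new. The root counts of Section \ref{secPre} are essentially contained in \cite{Du,DN,NN}, and we prove them in the form that we need. The iteration of $p$-th powers in Section \ref{subsecTower} is close to one in \cite[Section 2]{LB}. The radicals used for optimality appear in \cite{Ax,LB}. That the loss can be made arbitrarily small over deeply ramified fields of rank one goes back to \cite{Ta,Ax,CG}.

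\section{Preliminaries}\label{secPre}

In this section the characteristic is arbitrary, and $p$ is the characteristic exponent of the residue field. We write $\oo$ for the valuation ring of $\kb$, and $\irr_K(c)$ for the minimal polynomial of $c$ over $K$.

\subsection{Balls and key polynomials}

A \textbf{ball} is a set $B(a,\delta)$, with $\delta$ in any ordered abelian group containing $\Gamma$. Every cut of $\Gamma$ is realized in such a group. Hence open balls, and nonempty intersections of chains of balls, are balls in this sense. For $B=B(a,\delta)$ and $t\in\Gamma$, $t\ge0$, we put
\[
B[t]=B(a,\delta-t).
\]
This depends only on the set $B$, and $B^\circ(a,\delta)[t]=B^\circ(a,\delta-t)$.

Two conjugates of $B$ are equal or disjoint. The stabilizer $\dd_B$ of $B$ contains the stabilizer of $a$, so it is open in $\dd$. Its fixed field $K_B$ in the separable closure has degree $N(B)$ over $K^h$. We call $B$ \textbf{stable} if $N(B)=1$. We also put
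\[
\PP_K(B)=\{\irr_K(c)\mid c\in B,\ [K(c):K]=\deg_KB\}.
\]

The pair $(a,\delta)$ defines a valuation on $\kb[x]$ by
\[
v_{a,\delta}\Bigl(\sum\nolimits_s c_s(x-a)^s\Bigr)=\min_s\{v(c_s)+s\delta\}.
\]
A \textbf{key polynomial} for a valuation $\mu$ on $K[x]$ is a monic polynomial whose initial form generates a prime ideal of the graded algebra of $\mu$ that contains no initial form of a polynomial of smaller degree. A \textbf{tangent direction} is a class of key polynomials with a common initial form. For abstract and limit key polynomials we refer to \cite[Section 2]{NNP}. We use these notions only through the following result.

\begin{theorem}[{\cite[Theorems 4.2, 5.5, 6.2 and Lemmas 5.7, 5.8]{NNP}}]\label{NNP}\
\begin{enumerate}
\item[(i)] The tangent directions of $\mu=v_{a,\delta}|_{K[x]}$ are the sets $\PP_K(B^\circ(c,\delta))$ with $c\in B(a,\delta)$. Two of them coincide if and only if the open balls are conjugate under $\dd$.
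\item[(ii)] For every extension $\mu$ of $v$ to $K(x)$ there is a chain $\mathcal B$ of closed balls such that the abstract key polynomials for $\mu$ form the set $\bigcup_{B\in\mathcal B}\PP_K(B)$. If $\mu=v_{a,\delta}|_{K[x]}$, one can take the closed balls containing $B(a,\delta)$.
\item[(iii)] Let $\{v_{a_i,\delta_i}\}$ be an increasing family without last element, restricting to an increasing family $\mathcal C$ on $K[x]$. If $B=\bigcap_iB(a_i,\delta_i)$ is nonempty, then the limit key polynomials for $\mathcal C$ form the set $\PP_K(B)$.
\end{enumerate}
\end{theorem}

\subsection{Counting roots}

Let $B=B(a,\delta)$. For a nonzero $f=\sum c_s(x-a)^s\in\kb[x]$, let $n_B(f)$ be the number of roots of $f$ in $B$, counted with multiplicity. Then
\begin{equation}\label{newton}
n_B(f)=\max\{s\mid v(c_s)+s\delta=v_{a,\delta}(f)\}.
\end{equation}
Indeed, the right side is the degree of the initial form of $f$ as a polynomial in the initial form of $x-a$. So both sides are additive on products, and they agree on linear polynomials. We define
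\[
j(B)=\min\{n_B(f)\mid 0\ne f\in K[x],\ n_B(f)>0\}.
\]

\begin{lemma}\label{count}
Let $\phi\in\PP_K(B)$.
\begin{enumerate}
\item[(i)] We have $n_B(\phi)=j(B)$. For every nonzero $f\in K[x]$, the quotient $n_B(f)/j(B)$ is an integer and is at most $\deg f/\deg_KB$.
\item[(ii)] The integer $j(B)$ is a power of $p$.
\item[(iii)] The integer $j(B)$ does not change when $K$ is replaced by $K^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f=\sum f_i\phi^i$ with $\deg f_i<\deg\phi$. A nonzero $f_i$ has no root in $B$. So the initial forms of the nonzero terms $f_i\phi^i$ have the distinct degrees $i\,n_B(\phi)$, and they cannot cancel. By \eqref{newton}, $n_B(f)=\ell\,n_B(\phi)$, where $\ell$ is the largest index at which $v_{a,\delta}(f_i\phi^i)$ is minimal. Since $\ell\le\deg f/\deg\phi$, both claims follow.

(ii) Write $j=j(B)=qu$, where $q$ is a power of $p$ and $u$ is nonzero in the residue field. Then $v\bigl(\binom jq\bigr)=0$. If $\phi=\sum c_s(x-a)^s$, its Hasse derivative
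\[
\partial_q\phi=\sum\nolimits_s\binom sq c_s(x-a)^{s-q}\in K[x]
\]
is nonzero and has $j-q$ roots in $B$, by \eqref{newton}. Its degree is less than $\deg_KB$, so $j=q$.

(iii) Extend $v_{a,\delta}$ to an algebraic closure of $\kb(x)$. The corresponding henselization of $K(x)$ contains $K^h$, so $K^h(x)/K(x)$ is immediate. Given a nonzero $g\in K^h[x]$, there are therefore nonzero $f_1,f_2\in K[x]$ such that $gf_2$ and $f_1$ have the same initial form. Thus $n_B(g)=n_B(f_1)-n_B(f_2)$ is a multiple of $j(B)$. As $K[x]\subseteq K^h[x]$, the claim follows.
\end{proof}

\begin{proposition}\label{formula}
Let $B$ be a ball.
\begin{enumerate}
\item[(i)] If $g\in K^h[x]$ is irreducible and has a root in $B$, then $\deg g=N(B)\,n_B(g)$.
\item[(ii)] We have $\deg_{K^h}B=N(B)j(B)$, and this number divides the degree of every $g$ as in \textup{(i)}.
\item[(iii)] Each $\phi\in\PP_K(B)$ has exactly one monic irreducible factor $\phi^h\in K^h[x]$ with a root in $B$, and $\deg\phi^h=N(B)j(B)$.
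\end{enumerate}
\end{proposition}

\begin{proof}
The group $\dd$ acts transitively on the roots of $g$. So these roots are distributed equally among the $N(B)$ disjoint conjugates of $B$, which gives (i). Part (ii) follows from (i) and Lemma \ref{count}, applied over $K^h$. In (iii), a factor with a root in $B$ has at least $j(B)$ roots there, and $\phi$ has only $j(B)$.
\end{proof}

\section{Approximating clusters of roots}\label{secTower}

In Sections \ref{secTower} and \ref{secDeg}, the field $K$ has characteristic $0$ and residue characteristic $p>0$. We abbreviate $\omega=\omega_0=v(p)/(p-1)$. This section is devoted to the next theorem, in which $K$ need not be Henselian.

\begin{theorem}\label{tower}
Suppose that all roots of some nonconstant $f\in K[x]$ lie in the ball $B$. Then there are $b_0,b_1,\ldots\in K$ such that, for every $m\ge0$, all $p^m$ roots of $\phi_m$ lie in $B[\omega_m]$, where
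\[
\phi_0=x-b_0,\qquad \phi_{m+1}=\phi_m^{\,p}-b_{m+1}.
\]
\end{theorem}

\subsection{A weighted mean of the roots}

Let $a_1,\dots,a_n$ be the roots of a nonconstant polynomial over $K$, listed with multiplicity, and let $\tau=\sum a_i$. Consider the formal power series
\[
S(t)=\sum_{i=1}^ne^{a_it},\qquad Q(t)=S(t)^n\,e^{-\tau t}=\sum_{s\ge0}q_st^s .
\]
Their coefficients are symmetric in the $a_i$, so they lie in $K$. The quotient $S'/S$ is the mean of the $a_i$ with weights $e^{a_it}$. We extract from it a single element of $K$.

\begin{proposition}\label{mean}
Let $\delta\in\Gamma$ satisfy $v(a_i-a_1)\ge\delta$ for all $i$. Then $v(q_s)-s(\delta-\omega)$ attains a finite minimum as $s$ runs over the nonnegative integers. For every $s$ at which it does, the element
\begin{equation}\label{center}
b=\frac{\tau}{n}+\frac{(s+1)\,q_{s+1}}{n\,q_s}\in K
\end{equation}
satisfies $v(b-a_1)\ge\delta-\omega$.
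\end{proposition}

\begin{proof}
Put $a=a_1$. Choose $\pi,\lambda\in\kb$ with $\pi^{p-1}=p$ and $v(\lambda)=\delta-\omega$. Then $\alpha_i=(a_i-a)/(\pi\lambda)$ lies in $\oo$. Define
\[
U(z)=\sum_{i=1}^ne^{\pi\alpha_iz},\qquad E(z)=e^{-\pi(\alpha_1+\cdots+\alpha_n)z}.
\]
We have $S(t)=e^{at}U(\lambda t)$ and $E(\lambda t)=e^{(na-\tau)t}$. Hence
\begin{equation}\label{factor}
Q(t)=U(\lambda t)^nE(\lambda t).
\end{equation}

The exponent of $p$ in $s!$ is at most $s/(p-1)$, so $\pi^s/s!\in\mathbb Z_{(p)}[\pi]$. The coefficients of $U$ and $E$ therefore lie in
\[
R=\mathbb Z_{(p)}[\pi,\alpha_1,\dots,\alpha_n]\subseteq\oo .
\]
This ring is Noetherian, so finitely many coefficients of $U$ generate the ideal of $R$ generated by all of them. Consequently some coefficient $u$ of $U$ has least value. It is nonzero because $U(0)=n$.

The series $W=U/u$ lies in $\oo[[z]]$, and its reduction modulo the maximal ideal is nonzero. The same holds for $E$, since $E(0)=1$. Write
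\[
W^nE=\sum g_sz^s,\qquad W'W^{n-1}E=\sum h_sz^s .
\]
All $g_s$ and $h_s$ lie in $\oo$. Power series over the residue field form a domain, so some $g_s$ is a unit. By \eqref{factor}, $q_s=u^n\lambda^sg_s$. Thus $v(q_s)-s(\delta-\omega)$ has the minimum $n\,v(u)$, and it is attained exactly when $g_s$ is a unit.

Differentiating \eqref{factor} gives
\[
Q'(t)=(na-\tau)\,Q(t)+n\lambda u^n\,(W'W^{n-1}E)(\lambda t).
\]
The coefficients of $t^s$ yield $(s+1)q_{s+1}=(na-\tau)q_s+n\lambda^{s+1}u^nh_s$. If $g_s$ is a unit, we divide by $nq_s$ and obtain
\[
b=a+\lambda\,h_s/g_s .
\]
Hence $v(b-a)\ge v(\lambda)=\delta-\omega$.
\end{proof}

Taking for the $a_i$ the conjugates of one element, we obtain the sharp form of the theorem of Ax.

\begin{corollary}\label{ax}
Let $a\in\kb$ and $\delta\in\Gamma$. If $v(a'-a)\ge\delta$ for every conjugate $a'$ of $a$ over $K$, then $v(a-b)\ge\delta-v(p)/(p-1)$ for some $b\in K$.
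\end{corollary}

\begin{remark}
Let $K$ be Henselian and let $L/K$ be a finite Galois extension. Every cocycle with values in $\oo_L$ has the form $\sigma\mapsto\sigma a-a$ with $a\in L$. By Corollary \ref{ax} we may take $v(a)\ge-\omega$. Hence $H^1(\Gal(L/K),\oo_L)$ is killed by every element of $K$ of value at least $\omega$. For local fields this is a theorem of Sen \cite[Theorem 3]{Sen}.
\end{remark}

\subsection{Proof of Theorem \ref{tower}}\label{subsecTower}

We use the following estimate. If $w$ is a valuation on $\kb[x]$ extending $v$ and $\gamma\in\Gamma$, then
\begin{equation}\label{binom}
w(y)\ge\gamma-\omega,\quad w(z)\ge\gamma\quad\Longrightarrow\quad w\bigl((y+z)^p-y^p\bigr)\ge p\gamma .
\end{equation}
Indeed $w(z^p)\ge p\gamma$, and for $0<i<p$ the term $\binom pi y^{p-i}z^i$ has value at least $v(p)+p\gamma-(p-1)\omega=p\gamma$.

Let $a=a_1,\dots,a_n$ be the roots of $f$. If they all coincide, then $a\in K$, and we take $b_0=a$ and $b_m=0$ for $m>0$. Otherwise we may shrink $B$ and assume that $B=B(a,\delta)$ with $\delta=\min_iv(a_i-a)\in\Gamma$. We choose the $b_m$ inductively so that
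\begin{equation}\label{induction}
v(\phi_m(a))\ge p^m\delta-\omega,\qquad v_{a,\delta}\bigl(\phi_m-\phi_m(a)\bigr)\ge p^m\delta .
\end{equation}
For $m=0$ we take $b_0$ from Proposition \ref{mean}.

Assume that \eqref{induction} holds for $m$. Applying \eqref{binom} to $y=\phi_m(a)$ and $z=\phi_m-\phi_m(a)$, we get
\begin{equation}\label{step}
v_{a,\delta}\bigl(\phi_m^{\,p}-\phi_m(a)^p\bigr)\ge p^{m+1}\delta .
\end{equation}
Now $v(g(c))\ge v_{a,\delta}(g)$ for all $g\in\kb[x]$ and $c\in B$. So the roots of
\[
\prod\nolimits_i\bigl(x-\phi_m(a_i)^p\bigr)\in K[x]
\]
lie in $B(\phi_m(a)^p,p^{m+1}\delta)$. Proposition \ref{mean} provides $b_{m+1}\in K$ with
\[
v\bigl(\phi_m(a)^p-b_{m+1}\bigr)\ge p^{m+1}\delta-\omega .
\]
This inequality and \eqref{step} are the two conditions \eqref{induction} for $m+1$.

Finally, write $\phi_m=\sum c_s(x-a)^s$, a monic polynomial of degree $q=p^m$. By \eqref{induction}, $v(c_0)\ge q(\delta-\omega_m)$ and $v(c_s)\ge(q-s)\delta$ for $s\ge1$. Thus $v(c_s)+s(\delta-\omega_m)\ge q(\delta-\omega_m)$ for all $s$, with equality at $s=q$. By \eqref{newton}, all $q$ roots of $\phi_m$ lie in $B[\omega_m]$. \hfill$\Box$

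\section{Degrees of balls}\label{secDeg}

\subsection{The upper bound}

We now pass from clusters of roots to arbitrary balls.

\begin{theorem}\label{bound}
Let $B$ be a ball, let $m\ge0$, and put $B'=B[\omega_m]$.
\begin{enumerate}
\item[(i)] The integer $\deg_{K^h}B'=N(B')j(B')$ divides $p^mN(B)$.
\item[(ii)] If $0\ne f\in K[x]$ has a root in $B$, then $\deg_KB'\le p^m\deg f/n_B(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The minimal polynomial over $K_B$ of an element of $B$ has all its roots in $B$. Theorem \ref{tower}, applied over $K_B$, gives $\phi_m\in K_B[x]$ of degree $p^m$ with all its roots in $B'$. The polynomial
\[
g=\prod\nolimits_{\sigma\in\dd/\dd_B}\sigma\phi_m\in K^h[x]
\]
has degree $p^mN(B)$. Each of its roots is $\dd$-conjugate to a root of $\phi_m$, so each of its irreducible factors has a root in $B'$. The claim follows from Proposition \ref{formula}(ii).

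(ii) Take $\phi\in\PP_K(B)$, and let $\phi^h$ be as in Proposition \ref{formula}(iii). Proposition \ref{formula}(i), applied to $B'$, gives
\[
n_{B'}(\phi)\ge n_{B'}(\phi^h)=N(B)j(B)/N(B').
\]
Using Lemma \ref{count}(i) for $B'$, then part (i), then Lemma \ref{count}(i) for $B$, we find
\[
\deg_KB'\le\frac{j(B')\deg\phi}{n_{B'}(\phi)}
\le\frac{N(B')j(B')}{N(B)}\cdot\frac{\deg_KB}{j(B)}
\le p^m\,\frac{\deg f}{n_B(f)}.\qedhere
\]
\end{proof}

\subsection{Optimality}

Theorem \ref{bound}(i) depends only on $K^h$, so we test it over Henselian fields. Following Kuhlmann and Rzepka \cite{KR}, we call $K$ \textbf{semitame} if $vK$ is $p$-divisible and the Frobenius map of $\oo_K/p\oo_K$ is surjective. Algebraic extensions of semitame fields are semitame \cite[Theorem 1.5]{KR}.

\begin{lemma}\label{semitame}
If $K$ is semitame, then every $T\in K$ lies in $t^p(1+p\oo_K)$ for some $t\in K$. If $K$ is not semitame and $\epsilon$ is a positive rational multiple of $v(p)$, then there is $T\in K^\times$ such that $v(T/t^p-1)\le\epsilon$ for all $t\in K^\times$.
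\end{lemma}

\begin{proof}
If $K$ is semitame, a nonzero $T$ is a $p$-th power times a unit, and a unit is congruent modulo $p$ to the $p$-th power of a unit. This proves the first claim.

Suppose that no $T$ as in the second claim exists. Then $vK$ is $p$-divisible, and every nonzero $z\in\oo_K$ can be written as $t_1^p+z_1$ with $t_1\in\oo_K$ and $v(z_1)>v(z)+\epsilon$. Repeating this $k$ times, where $k\epsilon\ge v(p)$, we get
\[
z\equiv t_1^p+\cdots+t_k^p\equiv(t_1+\cdots+t_k)^p\pmod{p\oo_K}.
\]
So $K$ is semitame.
\end{proof}

\begin{theorem}\label{optimal}
Let $K$ be Henselian.
\begin{enumerate}
\item[(i)] Suppose that $K$ is not semitame. For every $m\ge0$ and every rational $r$ with $0\le r<1$, there is a stable open ball $B$, with radius in $\Gamma$, such that $\deg_KB[r\omega_m]=p^{m+1}$.
\item[(ii)] Suppose that $K$ is semitame. Then $\deg_KB[\omega_k]$ divides $N(B)$ for every ball $B$ and every $k\ge0$.
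\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\epsilon=(1-r)\omega_m/2$, take $T$ as in Lemma \ref{semitame}, and choose $a$ with $a^{p^{m+1}}=T$. The conjugates of $a$ have the form $\zeta a$ with $\zeta^{p^{m+1}}=1$, and $v(\zeta-1)\ge\omega_m$. Hence the balls
\[
B=B^\circ(a,v(a)+\omega_m-\epsilon),\qquad B'=B[r\omega_m]=B^\circ(a,v(a)+\epsilon)
\]
are stable. By Lemma \ref{count}(ii) and Proposition \ref{formula}(ii), $\deg_KB'=p^k$ for some $k$. Since $a\in B'$, we have $k\le m+1$.

Suppose that $k\le m$, and take $c\in B'$ of degree $p^k$. Every conjugate $c'$ of $c$ lies in $B'$, that is, $v(c'/a-1)>\epsilon$. So the norm $z\in K^\times$ of $c$ satisfies $v(z/a^{p^k}-1)>\epsilon$. Then $t=z^{p^{m-k}}$ satisfies $v(T/t^p-1)>\epsilon$, contrary to the choice of $T$.

(ii) The field $F=K_B$ is semitame. It suffices to find an element of $F$ in $B[\omega_k]$. Indeed, its degree over $K$ divides $N(B)$, and it is a multiple of $\deg_KB[\omega_k]$ by Proposition \ref{formula}(ii). The conjugates over $F$ of an element of $B$ lie in $B$, so it is enough to prove the following statement.

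\smallskip
\noindent$(*_k)$ \emph{If $a\in\kb$, $\gamma\in\Gamma$ and $v(\sigma a-a)\ge\gamma$ for all $\sigma\in\Gal(\kb/F)$, then $v(a-t)\ge\gamma-\omega_k$ for some $t\in F$.}
\smallskip

Corollary \ref{ax} is $(*_0)$. Assume $(*_k)$, and let $a$ and $\gamma$ satisfy the hypothesis. After subtracting an element of $F$, we may suppose that $v(a)\ge\gamma-\omega_k$. By \eqref{binom}, $v(\sigma a^p-a^p)\ge p\gamma$ for all $\sigma\in\Gal(\kb/F)$. So $(*_k)$ gives $T\in F$ with
\[
v(a^p-T)\ge p\gamma-\omega_k .
\]
In particular $v(T)\ge p(\gamma-\omega_k)$. By Lemma \ref{semitame} there is $t\in F$ with $T\in t^p(1+p\oo_F)$, and then $v(t)\ge\gamma-\omega_k$. Expanding $(a-t)^p$, we get
\[
v\bigl((a-t)^p-(a^p-T)\bigr)\ge v(p)+p(\gamma-\omega_k)\ge p\gamma-\omega_k .
\]
Hence $p\,v(a-t)\ge p\gamma-\omega_k$, which proves $(*_{k+1})$.
\end{proof}

\section{Key polynomials}\label{secKP}

We now combine these bounds with Theorem \ref{NNP}(i). Recall that $\phi^h=\phi$ when $K$ is Henselian.

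\begin{theorem}\label{main}
Let $K$ have characteristic $0$ and residue characteristic $p>0$. Let $\mu=v_{a,\delta}|_{K[x]}$, let $C\subseteq B(a,\delta)$ be an open ball of radius $\delta$, and let $\phi$ be a key polynomial for $\mu$ in the tangent direction of $C$. Let $\phi^h$ be its irreducible factor over $K^h$ with a root in $C$.
\begin{enumerate}
\item[(i)] The number of roots of $\phi$ in $C$ is $j(C)$, a power of $p$, and $\deg\phi^h=N(C)j(C)$.
\item[(ii)] Let $m\ge0$ and $c\in C$, and put $C_m=B^\circ(c,\delta+\omega_m)$. Then
\[
N(C)\ \big|\ \deg\phi^h\ \big|\ p^mN(C_m).
\]
Moreover, $\deg\phi\le p^m\deg f/n_{C_m}(f)$ for every nonzero $f\in K[x]$ with a root in $C_m$.
\item[(iii)] Suppose that $K$ is Henselian and not semitame. If, for some $m$, the constant $\omega_m$ is replaced by a smaller nonnegative rational multiple of $v(p)$, then both upper bounds in \textup{(ii)} fail for suitable $\mu$, $C$, $c$ and $f$.
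\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{NNP}(i), $\phi\in\PP_K(C)$. So (i) follows from Lemma \ref{count} and Proposition \ref{formula}. Since $C_m[\omega_m]=C$, part (ii) follows from Theorem \ref{bound} with $B=C_m$.

For (iii), let $r\omega_m$ be the new constant, and take $B=B^\circ(c,\delta+r\omega_m)$ as in Theorem \ref{optimal}(i). Put $\mu=v_{c,\delta}|_{K[x]}$, $C=B[r\omega_m]$ and $f=\irr_K(c)$. Then $N(B)=\deg f/n_B(f)=1$, whereas $\deg\phi=p^{m+1}$.
\end{proof}

A gap in the distances between the roots of a polynomial therefore bounds the wild factor $j(C)$. A gap of length $\omega_0$ produces a key polynomial.

\begin{corollary}\label{explicit}
Let $K$ be Henselian of mixed characteristic, and let $f=\irr_K(\theta)$. Put $\mu=v_{\theta,\delta}|_{K[x]}$ and $C=B^\circ(\theta,\delta)$. Suppose that no root $\theta'$ of $f$ satisfies
\[
\delta<v(\theta'-\theta)\le\delta+\omega_m .
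\]
Then $j(C)\le p^m$. If $m=0$, the key polynomials for $\mu$ in the direction of $C$ have degree exactly $\deg f/n_C(f)$. One of them is $\irr_K(b)$, where $b$ is obtained by applying \eqref{center} to the roots of $f$ in $C$.
\end{corollary}

\begin{proof}
The balls $C$ and $C_m=B^\circ(\theta,\delta+\omega_m)$ contain the same roots of $f$. Hence $N(C_m)=N(C)=\deg f/n_C(f)$ by Proposition \ref{formula}(i), and Theorem \ref{main} shows that $j(C)$ divides $p^m$.

Let $m=0$. The roots of $f$ in $C$ are those of $\irr_{K_C}(\theta)$. If there is only one, then \eqref{center} gives $b=\theta\in K_C$. Otherwise their least distance $\delta'=\min v(\theta'-\theta)$ to $\theta$ exceeds $\delta+\omega_0$. Proposition \ref{mean}, applied over $K_C$ with the radius $\delta'$, then gives $b\in K_C\cap C$. In both cases $[K(b):K]\le N(C)=\deg_KC$, so $\irr_K(b)\in\PP_K(C)$.
\end{proof}

In rank one we can say exactly when the orbits determine all key polynomials. We use two facts from \cite[Theorem 1.2]{KR}. A field of rank one and positive residue characteristic is deeply ramified if and only if it is semitame. In characteristic $p$, this holds if and only if $K^p$ is dense in $K$.

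\begin{corollary}\label{rankone}
Let $K$ be Henselian of rank one, with residue characteristic $p>0$ and of any characteristic. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The field $K$ is deeply ramified.
\item[(b)] $\deg_KC=N(C)$ for every open ball $C$ with radius in $\Gamma$.
\item[(c)] For all $c\in\kb$ and $\delta\in\Gamma$, the polynomial $\irr_K(c)$ is a key polynomial for $v_{c,\delta}|_{K[x]}$ if and only if it has exactly one root in $B^\circ(c,\delta)$, counted with multiplicity.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C=B^\circ(c,\delta)$. By Theorem \ref{NNP}(i) and Proposition \ref{formula}, $\irr_K(c)$ is a key polynomial for $v_{c,\delta}|_{K[x]}$ if and only if it has exactly $j(C)$ roots in $C$. So (b) and (c) both say that $j(C)=1$ for all $C$.

Suppose that $K$ has characteristic $0$. If (a) fails, so does (b), by Theorem \ref{optimal}(i) with $m=r=0$. Assume (a). For large $k$, the balls $C$ and $B^\circ(c,\delta+\omega_k)$ contain the same conjugates of $c$, so their orbits have the same size. By Theorem \ref{optimal}(ii), $\deg_KC$ divides $N(C)$, and (b) follows.

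In characteristic $p$ we use a standard trace argument. If (a) fails, take $T\in K$ outside the closure of $K^p$. A small open ball around $T^{1/p}$ is stable and misses $K$, so (b) fails.

Assume (a). Then $F=K_C$ is deeply ramified by \cite[Theorem 1.5]{KR}. Choose $\delta'\in\Gamma$ with $\delta'>\delta$ and $v(\sigma c-c)\ge\delta'$ for all $\sigma\in\dd_C$. Choose a finite Galois extension $L/F$ containing $c^q$ for all large powers $q$ of $p$, and $\lambda\in L$ of trace $1$. For large $q$, the element $b=\operatorname{Tr}_{L/F}(\lambda c^q)$ satisfies
\[
v(b-c^q)\ge q\delta'+v(\lambda)>q\delta .
\]
Since $F^q$ is dense in $F$, some $t\in F$ has $v(t^q-b)>q\delta$. Then $t\in C$, so $\deg_KC\le[F:K]=N(C)$. This gives (b).
\end{proof}

\begin{remark}\label{charp}
The hypothesis of mixed characteristic cannot be dropped from Theorem \ref{main}(ii). Let $K$ be Henselian of characteristic $p$, and let $T\in K$ lie outside the closure of $K^p$. Every ball around $T^{1/p}$ is stable, and all sufficiently small ones have degree $p$. So no element of $\Gamma$ can play the role of $\omega_0$.
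\end{remark}

\section{Abstract and limit key polynomials}\label{secAL}

Here $K$ is again of mixed characteristic. Theorem \ref{bound} holds for all balls, so it also applies to parts (ii) and (iii) of Theorem \ref{NNP}.

\begin{theorem}\label{others}
Let $m\ge0$.
\begin{enumerate}
\item[(i)] Let $\phi\in\PP_K(B)$ be an abstract key polynomial, with $B=B(c,\delta)\in\mathcal B$ as in Theorem \ref{NNP}\textup{(ii)}. Put $B_m=B(c,\delta+\omega_m)$.
\item[(ii)] Alternatively, let $\phi$ be a limit key polynomial for $\mathcal C$, with $B$ as in Theorem \ref{NNP}\textup{(iii)}. Take $c\in B$ and put $B_m=\bigcap_iB(c,\delta_i+\omega_m)$.
\end{enumerate}
In both cases $N(B)\mid\deg\phi^h\mid p^mN(B_m)$, and $\deg\phi\le p^m\deg f/n_{B_m}(f)$ for every nonzero $f\in K[x]$ with a root in $B_m$.
\end{theorem}

\begin{proof}
In both cases $\phi\in\PP_K(B)$ and $B=B_m[\omega_m]$. Apply Proposition \ref{formula}(iii) and Theorem \ref{bound}.
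\end{proof}

Finally, let $K$ be Henselian and $\theta\in\kb$. The numbers $d(\rho)=\deg_KB(\theta,\rho)$ are the degrees of the abstract key polynomials that approximate $\theta$. If $K(\theta)/K$ is tame, then $d$ jumps exactly at the distances from $\theta$ to its conjugates (see \cite[Section 4]{DN}). Without tameness, each jump still lies within $\omega_0$ of such a distance, and larger jumps lie closer.

\begin{corollary}
If $\rho_1<\rho_2$ and $d(\rho_2)>p^md(\rho_1)$, then some conjugate $\theta'$ of $\theta$ satisfies
\[
\rho_1\le v(\theta'-\theta)<\rho_2+\omega_m .
\]
\end{corollary}

\begin{proof}
Otherwise $B(\theta,\rho_1)$ and $B(\theta,\rho_2+\omega_m)$ contain the same conjugates of $\theta$, so their orbits have the same size $N$. Theorem \ref{bound}(i) and Proposition \ref{formula}(ii) then give $d(\rho_2)\le p^mN\le p^md(\rho_1)$.
\end{proof}

\end{document}
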